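\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newtheorem{mthm}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hol}{Hol}

\title{Conformal Bonnet mates: embedded tori that are not determined\\ by their mean curvature half-density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct embedded real analytic tori in $\R^3$ that are not determined by their conformal structure and mean curvature half-density. These are the data underlying the quaternionic approach to the Bonnet problem.

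For every $N$ we find an embedded torus of revolution that shares these data with a $(4N-4)$-dimensional family of pairwise non-similar immersed tori. The family can be placed in any regular homotopy class other than that of the embedded torus.

The profile curve bounds a thin spiral. In a limit its monodromy is governed by a trigonometric sum with positive coefficients, and the periodicity conditions become an interpolation problem.
\end{abstract}

\section{Introduction}

Bonnet asked whether the metric and the mean curvature $H$ determine a surface in $\R^3$. Lawson and Tribuzy proved that for a compact surface with non-constant $H$ there are at most two immersions with these data \cite{LT}. Bobenko, Hoffmann and Sageman-Furnas showed that two can occur, by constructing Bonnet pairs of tori \cite{BHSF}. Their tori intersect themselves, and the first question they pose is whether embeddedness restores uniqueness.

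Behind the quaternionic theory of Bonnet pairs lies a linear problem \cite{KPP,Kam,KNPP}. The conformal structure and the \emph{mean curvature half-density} $H\sqrt{dA}$ define a Dirac equation, and the immersions with these data come from its solutions. Call two immersions of an oriented surface \emph{conformal mates} if they induce the same conformal structure and the same mean curvature half-density, but are not related by a similarity of $\R^3$. A Bonnet pair consists of conformal mates that also have the same area form.

Compact conformal mates are known, but we know of no earlier example in which one of the surfaces is embedded. This leads to the conformal version of the question in \cite{BHSF}.

\begin{problem}[Embedded conformal Bonnet problem]
Is a compact embedded surface in $\R^3$ determined among all immersions, up to similarity, by its conformal structure and mean curvature half-density?
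\end{problem}

The answer is no.

\begin{mthm}\label{main1}
There exists an embedded real analytic torus in $\R^3$ that has a conformal mate.
\end{mthm}

Moreover, nothing like the Lawson--Tribuzy bound survives. Immersions of the torus fall into four regular homotopy classes, labeled by pairs of signs (Section~\ref{sec:quat}). The standard embedding has class $(-,-)$.

\begin{mthm}\label{main2}
Let $N\ge1$, and let $\varepsilon$ be any of the classes $(+,+)$, $(+,-)$, $(-,+)$. There exists a real analytic embedding of class $(-,-)$, onto a torus of revolution, that has a family of pairwise non-similar real analytic conformal mates of class $\varepsilon$. The family is parametrized by a dense open subset of the quaternionic projective space $\H P^{N-1}$.
\end{mthm}

Both statements follow from Theorems~\ref{thm:periodicity} and \ref{thm:existence}.

\begin{remark}
These results fall short of the questions of \cite{BHSF} themselves. Our mates are not isometric to the embedded torus. They cannot be, since a compact surface of revolution has no Bonnet mate \cite{RH}. We do not settle the embedded or the constant mean curvature case of the isometric problem. What we show is that a uniqueness theorem for embedded surfaces among all immersions must use more than the Dirac potential, for instance the metric or the regular homotopy class.
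\end{remark}

\subsection{Background}
Kamberov \cite{Kam} describes the program of prescribing a surface by its conformal structure, regular homotopy class and mean curvature half-density. The same description is used in geometry processing \cite{CPS,YUIH}. Three lines of earlier work are closest to ours.
\begin{enumerate}
\item \textbf{Bonnet pairs.} They are classified locally in \cite{KPP}, and tori are constructed in \cite{BHSF}. An approach to higher genus through constant mean curvature surfaces is proposed in \cite{HPSS}.

\item \textbf{Potentials with many solutions.} For surfaces of revolution the Dirac equation reduces to the Zakharov--Shabat system \cite{KT,Tai97}. Superposing Fourier modes gives families of conformal mates, such as soliton spheres \cite{Tai99} and Dirac tori \cite{Hel}. We use this reduction and this idea of superposition. In those works the potential is chosen first, and the shape is then not controlled. We start from an embedded profile curve and control the spectrum.

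\item \textbf{Bicycle monodromy.} For thin tori the Zakharov--Shabat monodromy tends to the holonomy of the hyperbolic development of the profile curve, also known as its bicycle monodromy \cite{FLT,BHT}. For star-shaped curves this changes type only once as the spectral parameter varies \cite{LWZZ}. We need it to be parabolic at many parameters, and use spirals.
\end{enumerate}

\subsection{Outline of the construction}
A torus of revolution has a monodromy matrix $M(m)$ depending on a Fourier parameter $m$. The torus itself corresponds to $m=1$. Another integer $m$ gives a closed surface with the same data if
\[
\tr M(m)=2,\qquad \partial_m\tr M(m)=0,\qquad M(m)\ne I .
\]
Section~\ref{sec:periodicity} shows that $N$ such integers of equal parity give the family in Main Theorem~\ref{main2}.

The difficulty is to meet these $2N$ equations with a \emph{simple} profile curve. In Section~\ref{sec:spiral} we take the boundary of a long, flat spiral attached to a rectangle. In a limit, the trace becomes an affine function of the widths of the turns. These widths must be positive. A convexity argument and Kronecker's theorem provide positive widths that solve the limiting equations.

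In Section~\ref{sec:existence} we pass from the limit to analytic tori by Brouwer's fixed point theorem.

\section{Differential equations of surfaces}

This section recalls known material \cite{KPP,Kam,KT,Tai97} in the form needed later.

\subsection{Quaternionic description}\label{sec:quat}
Identify $\R^3$ with the span of the quaternions $\qi,\qj,\qk$. We use conformal coordinates $(u,v)$, the unit normal $n$ in the direction of $f_u\times f_v$, and the convention $f_{uu}+f_{vv}=2H|f_u|^2n$. Then $H\sqrt{dA}=U\sqrt{du\,dv}$, where $U=H|f_u|$ is called the \emph{potential}.

For a real function $U$ consider the Dirac equation for $\psi:\R^2\to\H$,
\begin{equation}\label{eq:dirac}
\qj\,\psi_v-\qk\,\psi_u=U\psi .
\end{equation}
Its solutions form a right vector space over $\H$. Put
\[
\Omega(\psi,\chi)=\bar\psi\,(\qj\,du+\qk\,dv)\,\chi .
\]

\begin{proposition}\label{prop:weierstrass}
If $\psi$ and $\chi$ solve \eqref{eq:dirac}, then $\Omega(\psi,\chi)$ is closed. If $\psi$ vanishes nowhere, then $df=\Omega(\psi,\psi)$ defines a conformal immersion with potential $U$.
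\end{proposition}
\begin{proof}
We have
\[
(\bar\psi\qk\chi)_u-(\bar\psi\qj\chi)_v
=\overline{(\qj\psi_v-\qk\psi_u)}\,\chi-\bar\psi\,(\qj\chi_v-\qk\chi_u)=0 .
\]
The vectors $f_u=\bar\psi\qj\psi$ and $f_v=\bar\psi\qk\psi$ are orthogonal of length $|\psi|^2$, and $n=\bar\psi\qi\psi/|\psi|^2$. Multiplying \eqref{eq:dirac} by $\qi$ on the left gives $\qj\psi_u+\qk\psi_v=U\qi\psi$. Hence
\[
f_{uu}+f_{vv}=2\operatorname{Im}\big(\bar\psi(\qj\psi_u+\qk\psi_v)\big)=2U|\psi|^2n,
\]
that is, $H|\psi|^2=U$.
\end{proof}

We work on tori $\R^2/(\ell\Z\times2\pi\Z)$. A solution has \emph{multipliers} $(\varepsilon_1,\varepsilon_2)\in\{\pm\}^2$ if
\[
\psi(u+\ell,v)=\varepsilon_1\psi(u,v),\qquad \psi(u,v+2\pi)=\varepsilon_2\psi(u,v).
\]
For an immersed torus, these signs record whether its frame lifts to $\mathrm{SU}(2)$ along the two generators. They label the four regular homotopy classes \cite{Pin}.

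\begin{lemma}\label{lem:similar}
Let $\psi$ and $\chi$ give immersed tori with the same potential $U$. These are related by a similarity if and only if $\chi=\psi q$ for a constant $q\in\H\setminus\{0\}$.
\end{lemma}
\begin{proof}
An orientation reversing similarity changes $U$ to $-U$. This is excluded, because no compact surface is minimal. An orientation preserving one changes $df$ to $\bar q\,df\,q$. Finally, $df$ determines $\psi$ up to a sign, which is constant by continuity.
\end{proof}

\subsection{Surfaces of revolution}
Suppose $U$ depends only on $u$. Put
\[
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
X=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
For real functions $a(u),b(u)$ and a real number $m$, the function
\begin{equation}\label{eq:mode}
\psi=(a+b\qk)\,e^{-\qi mv/2}
\end{equation}
solves \eqref{eq:dirac} if and only if
\begin{equation}\label{eq:zs}
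\begin{pmatrix}a\\b\end{pmatrix}'=\Big(UJ+\frac m2Z\Big)\begin{pmatrix}a\\b\end{pmatrix}.
\end{equation}
For such a solution
\begin{equation}\label{eq:df}
\Omega(\psi,\psi)=\big(2ab\,\qi+(a^2-b^2)e^{\qi mv}\qj\big)\,du+(a^2+b^2)e^{\qi mv}\qk\,dv .
\end{equation}

Now let $(r,h)$ be a regular simple closed real analytic curve in the half-plane $r>0$. Parametrize it, with period $\ell$, so that
\[
r'=r\cos\theta,\qquad h'=r\sin\theta .
\]
The turning number is $\pm1$, so $\theta(u+\ell)=\theta(u)\pm2\pi$. Then
\[
f^+=h\,\qi+r\,e^{\qi v}\qj
\]
is a conformal real analytic embedding of $\R^2/(\ell\Z\times2\pi\Z)$. It is given by \eqref{eq:df} with
\begin{equation}\label{eq:potential}
m=1,\qquad (a,b)=\sqrt r\,\Big(\cos\frac\theta2,\ \sin\frac\theta2\Big),\qquad 2U=\theta'+\sin\theta .
\end{equation}
Its multipliers are $(-,-)$.

\section{Periodicity conditions}\label{sec:periodicity}

\subsection{Conformal mates from the monodromy}
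Let $\Psi(u,m)\in\mathrm{SL}(2,\R)$ be the fundamental solution of \eqref{eq:zs} with $\Psi(0,m)=I$, for the potential \eqref{eq:potential}. The \emph{monodromy} of $f^+$ is $M(m)=\Psi(\ell,m)$.

\begin{lemma}\label{lem:closing}
Suppose that
\begin{equation}\label{eq:conditions}
\tr M(m)=2,\qquad \partial_m\tr M(m)=0,\qquad M(m)\neq I .
\end{equation}
Then \eqref{eq:zs} has a nowhere vanishing $\ell$-periodic solution with $\int_0^\ell ab\,du=0$.
\end{lemma}
\begin{proof}
The matrix $M-I$ is nilpotent and nonzero. So $M=I+\gamma\,\xi(J\xi)^T$ with $0\ne\xi\in\R^2$ and $\gamma\neq0$. The solution $(a,b)^T=\Psi\xi$ is periodic and vanishes nowhere. Variation of constants gives
\[
\partial_mM=\frac12\,M\int_0^\ell\Psi^{-1}Z\Psi\,du .
\]
Since $\tr Z=0$ and $(\Psi^{-1})^TJ=J\Psi$, we obtain
\[
\partial_m\tr M=\frac\gamma2\int_0^\ell(J\Psi\xi)^TZ\,\Psi\xi\,du=-\gamma\int_0^\ell ab\,du .\qedhere
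\]
\end{proof}

\begin{theorem}\label{thm:periodicity}
Suppose \eqref{eq:conditions} holds at distinct integers $m_1,\dots,m_N\ge2$ of the same parity. Then $f^+$ has a family of pairwise non-similar real analytic conformal mates, parametrized by a dense open subset of $\H P^{N-1}$. Their multipliers are $(+,(-1)^{m_1})$.
\end{theorem}
\begin{proof}
Let $\psi_i$ be the solution \eqref{eq:mode} given by Lemma~\ref{lem:closing} for $m=m_i$. All $\psi_i$ have multipliers $(+,(-1)^{m_1})$. So the closed forms $\Omega(\psi_i,\psi_l)$ are defined on the torus.

We claim that they are exact. A closed form on the torus is cohomologous to its average over translations in $v$. For $i=l$ this average is $2a_ib_i\,\qi\,du$ by \eqref{eq:df}, and it is exact by Lemma~\ref{lem:closing}. For $i\ne l$ each coefficient of $\Omega(\psi_i,\psi_l)$ has the form
\[
e^{\qi m_iv/2}\big(g_1(u)+g_2(u)\qj\big)e^{-\qi m_lv/2}
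=e^{\qi(m_i-m_l)v/2}g_1(u)+e^{\qi(m_i+m_l)v/2}g_2(u)\qj,
\]
with $g_1,g_2$ valued in the span of $1$ and $\qi$. Both frequencies are nonzero integers, so the average vanishes. This proves the claim.

For $c\in\H^N$ put $\psi_c=\sum_i\psi_ic_i$. Then
\[
\Omega(\psi_c,\psi_c)=\sum_{i,l}\bar c_i\,\Omega(\psi_i,\psi_l)\,c_l
\]
is exact. By Proposition~\ref{prop:weierstrass}, whenever $\psi_c$ has no zero it gives a real analytic conformal immersion of the torus with the same potential as $f^+$.

The set of $c$ for which $\psi_c$ has a zero is closed, and invariant under right multiplication by $\H$. Since $\psi_1$ vanishes nowhere, the equation $\psi_c(u,v)=0$ determines $c_1$ smoothly from $(u,v,c_2,\dots,c_N)$. So this set is a smooth image of a manifold of dimension $4N-2$, and has measure zero. Its complement defines a dense open subset of $\H P^{N-1}$.

The $\psi_i$ are linearly independent over $\H$, because their frequencies $\pm m_i/2$ in $v$ differ. By Lemma~\ref{lem:similar}, different points of $\H P^{N-1}$ give non-similar immersions. None is similar to $f^+$, whose multipliers are different.
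\end{proof}

\subsection{The monodromy as a holonomy along the profile curve}
Let $\Gamma=(x,y)$ be a closed, piecewise smooth plane curve with a base point, and let $\kappa\in\C$. Denote by $\Hol(\Gamma,\kappa)$ the holonomy along $\Gamma$ of
\begin{equation}\label{eq:plane}
d\varphi=\frac\kappa2\,(Z\,dx+X\,dy)\,\varphi .
\end{equation}
For $R>\max|x|$, denote by $\Hol_R(\Gamma,\kappa)$ the holonomy of
\begin{equation}\label{eq:torus}
d\varphi=\frac1{2(R+x)}\big(\kappa R\,(Z\,dx+X\,dy)-J\,dy\big)\,\varphi .
\end{equation}

\begin{lemma}\label{lem:holonomy}
Let $\Gamma$ be regular, simple and real analytic. The monodromy $M(m)$ of the torus with profile $(r,h)=(R+x,-y)$ is conjugate to $-\Hol_R(\Gamma,m/R)$.
\end{lemma}
\begin{proof}
Substitute $(a,b)^T=e^{\theta J/2}\varphi$ into \eqref{eq:zs}. Using $ZJ=-JZ=-X$ and \eqref{eq:potential}, we get
\[
\varphi'=\tfrac12\big(\sin\theta\,J+m(\cos\theta\,Z-\sin\theta\,X)\big)\varphi .
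\]
Since $\cos\theta\,du=dx/r$ and $\sin\theta\,du=-dy/r$, this is \eqref{eq:torus} with $\kappa=m/R$. The sign arises because $e^{\theta J/2}$ changes sign over one period.
\end{proof}

By Gronwall's inequality, the holonomy of a linear system depends continuously on its coefficients in the $L^1$ norm. In particular $\Hol_R\to\Hol$ as $R\to\infty$, locally uniformly in $\kappa$. All these holonomies are entire in $\kappa$, so their $\kappa$-derivatives converge as well.

\section{Spiral profile curves}\label{sec:spiral}

\subsection{The polygons}
Fix $p\ge2$, and let $\sigma=(\sigma_1,\dots,\sigma_p)$ range over a compact subset of $(0,\infty)^p$. Let $w>0$ be small and $L$ be large. Put
\[
x_j=L-j\sqrt w,\qquad t_j=1-j\sqrt w .
\]
Take the union of the following rectangles:
\begin{align*}
&\text{a base} && [0,L]\times[-t_1-2/w,\,-t_1],\\
&\text{a first strand} && [-x_1,L]\times[-t_1,\,-t_1+w^2],\\
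&\text{left bars} && [-x_j-\sigma_jw,\,-x_j]\times[-t_j,t_j], && 1\le j\le p,\\
&\text{upper strands} && [-x_j,x_j]\times[t_j-w^2,\,t_j], && 1\le j<p,\\
&\text{right bars} && [x_j-w^2,\,x_j]\times[-t_{j+1},t_j], && 1\le j<p,\\
&\text{lower strands} && [-x_{j+1},x_j]\times[-t_{j+1},\,-t_{j+1}+w^2], && 1\le j<p.
\end{align*}
Successive turns are $\sqrt w$ apart, while the widths of the bars and strands are $O(w)$. So for small $w$ the union is a spiral strip attached to the base, see Figure~\ref{fig:spiral}. Multiply the vertical coordinate by $e^{-L}$. The boundary of the resulting region is a simple closed polygon $\Gamma_{\sigma,w,L}$, whose edges are alternately vertical and horizontal.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.8]
\draw[fill=black!15] (0,-1.5)--(0,-2.7)--(5.8,-2.7)--(5.8,-1.38)--(-5,-1.38)--(-5,1.38)--(4.88,1.38)--(4.88,-0.78)--(-4.2,-0.78)--(-4.2,0.9)--(-4.65,0.9)--(-4.65,-0.9)--(5,-0.9)--(5,1.5)--(-5.35,1.5)--(-5.35,-1.5)--cycle;
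\fill (0,-1.5) circle (2.5pt);
\node at (2.9,-2.1) {base};
\node[left] at (-5.35,0) {$\sigma_1w$};
\node[right] at (-4.2,0) {$\sigma_2w$};
\end{tikzpicture}
\caption{The region bounded by $\Gamma_{\sigma,w,L}$ for $p=2$, not to scale. The left bars are labeled by their widths. The dot is the base point.}
\label{fig:spiral}
\end{figure}

Traverse the polygon counterclockwise from the upper left corner of the base. The vertical edges occur in the following order: the two sides of the base; the inner sides of the bars, from the first left bar to the last; and then the outer sides of the bars in reverse order. Their data are:
\[
\begin{array}{l|c|c}
\text{edge}&\text{position }x&e^L\cdot\text{signed height}\\\hline
\text{left side of the base}&0&-2/w\\
\text{right side of the base}&L&2/w+w^2\\
\text{inner side of left bar }j&-x_j&2t_j+O(w^2)\\
\text{inner side of right bar }j&x_j-w^2&-(t_j+t_{j+1})+O(w^2)\\
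\text{outer side of right bar }j&x_j&t_j+t_{j+1}\\
\text{outer side of left bar }j&-x_j-\sigma_jw&-2t_j
\end{array}
\]
The last column does not depend on $L$.

\subsection{Asymptotics of the holonomy}
Write
\[
\kappa=1+z/L,\qquad \mu=e^z .
\]
For real $z<\log2$ define $\omega\in(0,\pi)$ by $\mu=2\sin(\omega/2)$.

\begin{proposition}\label{prop:limit}
The limit
\[
K_w(\sigma,z)=\lim_{L\to\infty}\Hol(\Gamma_{\sigma,w,L},\,1+z/L)
\]
exists. As $w\to0$, its lower left entry is $\mu/w+O(1)$, and its trace tends to an entire function $T(\sigma,z)$. For real $z<\log2$,
\begin{equation}\label{eq:T}
T(\sigma,z)=2-2\tan^2\frac\omega2\;\sum_{j=1}^p\sigma_j\big(1+\cos(2j-1)\omega\big).
\end{equation}
The limits and the estimate are uniform in $\sigma$ and locally uniform in $z\in\C$.
\end{proposition}
\begin{proof}
A horizontal edge of signed length $x$ contributes $e^{\kappa xZ/2}$ to the holonomy. A vertical edge of signed height $y$ contributes $e^{\kappa yX/2}$. The base point lies on $x=0$, so the horizontal factors can be distributed among the vertical ones. The holonomy is therefore the product, over the vertical edges with position $x$ and signed height $y$, of
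\[
e^{-\kappa xZ/2}\,e^{\kappa yX/2}\,e^{\kappa xZ/2}
=\begin{pmatrix}\cosh\frac{\kappa y}2&e^{-\kappa x}\sinh\frac{\kappa y}2\\[2pt]
e^{\kappa x}\sinh\frac{\kappa y}2&\cosh\frac{\kappa y}2\end{pmatrix}.
\]
Later edges multiply on the left. Put
\[
A_+(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad
A_-(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix},\qquad
E=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
Let $y=e^{-L}\eta$, with $\eta$ fixed, and let $L\to\infty$. The factor of the edge tends to
\[
A_-(\mu e^\xi\eta/2)\ \text{ if }x=L+\xi,\qquad
A_+(\mu e^\xi\eta/2)\ \text{ if }x=-(L+\xi),\qquad
I\ \text{ if }x=0,
\]
for fixed $\xi$. Thus $K_w$ exists, and
\[
K_w=Y\,A_-\big(\mu/w+\mu w^2/2\big),
\]
where $Y$ is the product over the sides of the bars.

Put $\alpha_j=e^{-j\sqrt w}t_j$ and $\beta_j=e^{-j\sqrt w}(t_j+t_{j+1})/2$. Both are $1+O(\sqrt w)$. Up to errors $O(w^2)$, the factors of $Y$ are:
\[
\begin{array}{l|c|c}
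&\text{inner side}&\text{outer side}\\\hline
\text{left bar }j&A_+(\mu\alpha_j)&A_+(-\mu\alpha_j)\,(I-w\mu\alpha_j\sigma_jE)\\
\text{right bar }j&A_-(-\mu\beta_j)&A_-(\mu\beta_j)
\end{array}
\]
Without the terms containing $\sigma_j$, the outer factors cancel the inner ones exactly. Expanding to first order in those terms, and using that $E$ commutes with $A_+$, we find
\[
Y=I-w\mu\sum_{j=1}^p\alpha_j\sigma_j\,W_j^{-1}EW_j+O(w^2).
\]
Here $W_1=I$ and $W_{j+1}=A_-(-\mu\beta_j)A_+(\mu\alpha_j)W_j$. Hence $W_j=G^{j-1}+O(\sqrt w)$, where
\[
G=A_-(-\mu)A_+(\mu)=\begin{pmatrix}1&\mu\\-\mu&1-\mu^2\end{pmatrix}.
\]
Since $Y=I+O(w)$, the lower left entry of $K_w$ is $\mu/w+O(1)$. For $\det W=1$ the upper right entry of $W^{-1}EW$ is $(W_{22})^2$. Therefore
\[
\tr K_w=\tr Y+(\mu/w+\mu w^2/2)\,Y_{12}\ \longrightarrow\ 2-\mu^2\sum_{j=1}^p\sigma_j\big((G^{j-1})_{22}\big)^2 .
\]
Finally, $\tr G=2\cos\omega$ and $G_{22}=2\cos\omega-1$. The Cayley--Hamilton recursion gives
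\[
(G^{j-1})_{22}=\frac{\cos\big((2j-1)\omega/2\big)}{\cos(\omega/2)},
\]
and \eqref{eq:T} follows.
\end{proof}

\subsection{Solving the limiting periodicity conditions}
In view of the sign in Lemma~\ref{lem:holonomy}, we need $T+2$ to have $N$ double zeros. Choose $\omega_1,\dots,\omega_N\in(0,\pi)$ such that $\pi,\omega_1,\dots,\omega_N$ are linearly independent over $\Q$. Put $z_i=\log\big(2\sin(\omega_i/2)\big)$.

\begin{lemma}\label{lem:interpolation}
For $p$ large enough, the affine map
\[
F_0:\R^p\to\R^{2N},\qquad
F_0(\sigma)=\big(T(\sigma,z_i)+2,\ \partial_zT(\sigma,z_i)\big)_{i=1}^N,
\]
is surjective and vanishes at a point with all $\sigma_j>0$.
\end{lemma}
\begin{proof}
By \eqref{eq:T},
\[
T+2=2\tan^2\frac\omega2\,\Big(2\cot^2\frac\omega2-\sum_j\sigma_j\big(1+\cos(2j-1)\omega\big)\Big),
\]
and $z\mapsto\omega$ is a diffeomorphism. So, up to an invertible linear map of $\R^{2N}$, we have $F_0(\sigma)=V-\sum_j\sigma_jV_{2j-1}$. Here
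\[
V_n=\big(1+\cos n\omega_i,\ -n\sin n\omega_i\big)_{i=1}^N,
\]
and $V$ lists the values and $\omega$-derivatives of $2\cot^2(\omega/2)$ at the $\omega_i$. Note that these values are positive.

We claim that $V$ is an interior point of the convex cone generated by the $V_n$ with $n$ odd. Otherwise there is a nonzero linear functional that is nonpositive at $V$ and nonnegative at each such $V_n$. Write the latter condition as
\begin{equation}\label{eq:separation}
\sum_{i=1}^N\big(P_i(1+\cos n\omega_i)-Q_i\,n\sin n\omega_i\big)\ge0\qquad\text{for all odd }n>0 .
\end{equation}
Apply Kronecker's theorem to $(2\omega_1,\dots,2\omega_N)$. For any angles $\phi_1,\dots,\phi_N$, it gives a sequence of odd $n\to\infty$ with $n\omega_i\to\phi_i$ modulo $2\pi$ for all $i$.

Dividing \eqref{eq:separation} by $n$ gives $\sum_iQ_i\sin\phi_i\le0$ for all angles, so every $Q_i=0$. Then \eqref{eq:separation} gives $\sum_iP_i(1+\cos\phi_i)\ge0$ for all angles. Taking all angles but one equal to $\pi$ shows that every $P_i\ge0$. The functional is nonzero, so it is positive at $V$. This contradiction proves the claim.

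Hence $V$ is interior to a simplex with vertices in the cone. Each vertex involves finitely many generators. So for large $p$, the vector $V$ is interior to the cone generated by $V_1,V_3,\dots,V_{2p-1}$. In particular these vectors span $\R^{2N}$, and $F_0$ is surjective. For small $\epsilon>0$, the vector $V-\epsilon\sum_{j\le p}V_{2j-1}$ still lies in this cone. This writes $V$ as a combination with strictly positive coefficients.
\end{proof}

\section{Embedded tori with conformal mates}\label{sec:existence}

We first record how to smooth the polygons.

\begin{lemma}\label{lem:smoothing}
Let $\Gamma_s$ be a continuous family of simple closed polygons, with $s$ in a compact set. Suppose that they have a fixed number of vertices and that consecutive edges are perpendicular. Parametrize them by $\R/2\pi\Z$, affinely on each edge, with the vertices at fixed parameter values. Let $\Gamma_{s,n}$ be the Fej\'er means. Then $\Gamma_{s,n}'\to\Gamma_s'$ in $L^1$, uniformly in $s$. For large $n$, every $\Gamma_{s,n}$ is a regular simple closed real analytic curve.
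\end{lemma}
\begin{proof}
The derivative $\Gamma_s'$ is a step function with fixed steps and bounded values. This gives the uniform $L^1$ convergence. Also $\Gamma_{s,n}\to\Gamma_s$ uniformly.

Choose $d>0$ so that each parameter interval of length $2d$ meets at most two consecutive edges. Let $e$ be the sum of their unit directions, or the direction of the edge if there is only one. On that interval $\langle\Gamma_s',e\rangle\ge c_0$, where $c_0>0$ is a lower bound for the speeds. The Fej\'er kernels are nonnegative and concentrate at $0$. So for large $n$, independently of $s$ and of the interval, $\langle\Gamma_{s,n}',e\rangle\ge c_0/2$ on the middle half of the interval. Thus $\Gamma_{s,n}$ is regular, and injective on every interval of length $d$.

Points of $\Gamma_s$ at parameter distance at least $d$ are a uniformly positive distance apart. Hence they remain distinct on $\Gamma_{s,n}$ for large $n$.
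\end{proof}

\begin{theorem}\label{thm:existence}
For every $N\ge1$ and either parity, there is an embedded real analytic torus of revolution whose monodromy satisfies \eqref{eq:conditions} at $N$ distinct integers $m_i\ge2$ of that parity.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:interpolation} there are a closed ball $B\subset\R^{2N}$, with center $0$ and some radius $\varrho>0$, and an affine map $\sigma:B\to(0,\infty)^p$ such that
\[
F_0(\sigma(s))=s .
\]
Consider matrix functions $K(s,z)$ that are continuous on $B\times\C$, entire in $z$, and real for real $z$. Given real points $\zeta_1,\dots,\zeta_N$, put
\[
F(s)=\big(\tr K(s,\zeta_i)+2,\ \partial_z\tr K(s,\zeta_i)\big)_{i=1}^N .
\]
Call $(K,\zeta)$ \emph{good} if
\[
|F(s)-s|<\varrho\quad\text{and}\quad K_{21}(s,\zeta_i)\ne0\qquad\text{for all }s\in B\text{ and all }i .
\]
By compactness and Cauchy's estimates, goodness persists under small changes of the $\zeta_i$ and small locally uniform changes of $K$. We make four choices in turn, keeping $\zeta_i=z_i$ in the first three.
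\begin{enumerate}
\item By Proposition~\ref{prop:limit}, $K_w(\sigma(s),z)$ is good for small $w$. Fix such a $w$.

\item By the same proposition, $\Hol(\Gamma_{\sigma(s),w,L},\,1+z/L)$ is good for large $L$. Fix such an $L$, so large that every $\kappa_i=1+z_i/L$ is positive. The $\kappa_i$ are distinct.

\item Apply Lemma~\ref{lem:smoothing} to these polygons, with the base point at parameter $0$. For large $n$ the curves $\Gamma_{s,n}$ are regular, simple and real analytic, and $\Hol(\Gamma_{s,n},\,1+z/L)$ is good. Fix such an $n$.

\item For large $R$, choose integers $m_i$ of the prescribed parity with $|m_i-R\kappa_i|\le1$. They are distinct and at least $2$. Put $\zeta_i=L(m_i/R-1)$. As $R\to\infty$ we have $\zeta_i\to z_i$ and $\Hol_R\to\Hol$. Fix $R$ so large that
\[
K(s,z)=\Hol_R(\Gamma_{s,n},\,1+z/L)
\]
is good with these $\zeta_i$.
\end{enumerate}
For this last $K$, the continuous map $s\mapsto s-F(s)$ sends $B$ into itself. By Brouwer's theorem it has a fixed point $s_*$, and $F(s_*)=0$.

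Take the torus with profile $(R+x,-y)$, where $(x,y)=\Gamma_{s_*,n}$. It is embedded and real analytic. By Lemma~\ref{lem:holonomy}, its monodromy $M(m)$ is conjugate to $-K\big(s_*,L(m/R-1)\big)$. So $F(s_*)=0$ gives
\[
\tr M(m_i)=2,\qquad\partial_m\tr M(m_i)=0 .
\]
Finally, $K_{21}(s_*,\zeta_i)\ne0$ gives $M(m_i)\neq I$.
\end{proof}

\begin{proof}[Proof of Main Theorems~\ref{main1} and \ref{main2}]
Combine Theorems~\ref{thm:periodicity} and \ref{thm:existence}. Even $m_i$ give mates of class $(+,+)$, and odd $m_i$ give mates of class $(+,-)$.

To obtain $(-,+)$, take odd $m_i$. Identify the torus with $\R^2/\Z^2$, and precompose $f^+$ and all its mates with the orientation preserving diffeomorphism $(s_1,s_2)\mapsto(s_2,-s_1)$. This exchanges the two signs, and so preserves the class $(-,-)$ of $f^+$.

This proves Main Theorem~\ref{main2}. The case $N=1$ gives Main Theorem~\ref{main1}.
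\end{proof}

\begin{remark}
The profile of $f^+$ is parametrized by trigonometric polynomials. The mate given by a single $\psi_i$ covers an immersed torus of revolution $m_i$ times. The families do not consist of reparametrizations of a few surfaces. A reparametrization relating two members must be conformal, and the conformal automorphisms of a torus form a group of dimension two.
\end{remark}

\section{Concluding remarks}
Embeddedness places no bound on the dimension of the set of immersions that share a conformal structure and a mean curvature half-density. Our examples are very thin, and they rely on rotational symmetry. Some questions remain.

\begin{question}[Higher genus]
Does every genus $g\ge2$ admit an embedded surface with a conformal mate?
\end{question}

\begin{question}[Least energy]
Conformal mates have the same Willmore energy $\int H^2dA$. What is the infimum of this energy among embedded tori that have a conformal mate?
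\end{question}

\begin{question}[Equal area forms]
Can an embedded surface of higher genus have an immersed conformal mate, in another regular homotopy class, with the same area form? The two would form a compact Bonnet pair.
\end{question}

\end{document}
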